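\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\C}{\mathbb C}
\newcommand{\Her}{\mathbb H}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Mult}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Kish}{Kish}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
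\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Beyond simplicity and regularity]{$\Cst$-irreducibility and aperiodicity\\ beyond simplicity and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwa\'sniewski and Meyer characterised the $\Cst$-irreducible inclusions $A\subseteq B$ among the regular inclusions with simple~$A$. We extend their theorem in two directions. First, we remove simplicity: a regular inclusion in which $A$ detects ideals in all intermediate $\Cst$-algebras is aperiodic and has a unique pseudo-expectation. This settles the question of Pitts--Zarikian for all regular inclusions. Secondly, for simple~$A$, we replace normalisers by elements $b$ such that $a\mapsto b^*ab$ is dominated by a completely positive map on~$A$. A $\Cst$-irreducible inclusion spanned by such elements automatically has a conditional expectation and is discrete. The two extensions cannot be combined. For a separable prime $\Cst$-algebra~$A$, the combined statement holds if and only if $A$ has a simple ideal, and otherwise it already fails with index at most~$4$.
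\end{abstract}
\maketitle

\section{Introduction}

An inclusion of $\Cst$-algebras $A\subseteq B$ is \emph{hereditarily essential} if $A$ detects ideals in every intermediate $\Cst$-algebra. For simple~$A$, this is R\o rdam's $\Cst$-irreducibility~\cite{Ror}. The main theorem of Kwa\'sniewski and Meyer in~\cite{KM} treats inclusions that are regular and where $A$ is simple. It identifies $\Cst$-irreducibility with conditions involving aperiodicity, unique expectations and trivial relative commutants, and it models such inclusions by outer Fell bundles. We study how much of this survives without each of the two hypotheses.

The role of simplicity is the subject of an open problem. Pitts and Zarikian asked whether hereditarily essential inclusions have unique pseudo-expectations \cite[Section~7.1, Q6]{PZ}. Zarikian found irregular counterexamples. He posed the question again for regular inclusions \cite[Question~3.2.1]{Zar} and proposed aperiodicity as a stronger goal. For regular inclusions, the answer is known to be positive if $A$ is commutative, by results of Pitts and Pitts--Zarikian (see \cite[Section~3.2]{Zar}), and if $A$ is simple or the inclusion is topologically graded~\cite{KM}. We prove the stronger statement with no assumption besides regularity.

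\begin{thmx}[Regular inclusions with an arbitrary subalgebra]\label{A}
For a regular $\Cst$-inclusion $A\subseteq B$, the following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ is hereditarily essential;
\item $A$ detects ideals in $B$ and in $\Cst(A,n)$ for each normaliser $n$;
\item $A$ supports every intermediate $\Cst$-algebra;
\item $A\subseteq B$ is aperiodic and $A$ detects ideals in $B$;
\item $A\subseteq B$ is aperiodic and has an almost faithful pseudo-expectation;
\item there is only one pseudo-expectation, and it is almost faithful;
\item there is only one pseudo-expectation, and it is faithful.
\end{enumerate}
If there is a conditional expectation $E\colon B\to A$, these conditions hold if and only if $E$ is faithful and outer, if and only if $E$ is faithful and pinching. If $B$ is separable, the almost extension property may replace aperiodicity in \textup{(4)} and \textup{(5)}.
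\end{thmx}

Such inclusions need not be topologically graded (Example~\ref{ex:ungraded}). Accordingly, our proof uses neither Fell bundles nor the result of Geffen--Ursu~\cite{GU} on which the graded case in~\cite{KM} rests.

Next we relax regularity. Call $b\in B$ a \emph{weak normaliser} if there is a completely positive map $\Phi\colon A\to A$ such that
\[
A\to B,\qquad a\mapsto\Phi(a)-b^*ab,
\]
is completely positive. Call a nondegenerate inclusion \emph{weakly regular} if the weak normalisers span a dense subspace of~$B$. This condition is one-sided and involves no expectation and no finiteness. It holds for regular inclusions, with $\Phi(a)=n^*an$ for a normaliser~$n$. It also holds for \emph{discrete} inclusions, which have a faithful conditional expectation and are spanned by bimodules of finite index (Definition~\ref{def:discrete}).

\begin{thmx}[Weakly regular $\Cst$-irreducible inclusions]\label{B}
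Let $A\subseteq B$ be weakly regular and let $A$ be simple. The following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ is $\Cst$-irreducible;
\item $A$ supports every intermediate $\Cst$-algebra;
\item $A\subseteq B$ is aperiodic and has a faithful pseudo-expectation;
\item there is only one pseudo-expectation, and it is faithful;
\item $A'\cap\Mult(B)=\C1$ and there is a faithful pseudo-expectation;
\item there is exactly one faithful conditional expectation $B\to A$;
\item there is a faithful, outer conditional expectation $B\to A$;
\item there is a faithful, pinching conditional expectation $B\to A$;
\item $A'\cap\Mult(B)=\C1$ and $A\subseteq B$ is discrete.
\end{enumerate}
\end{thmx}

Condition (9) takes the place of the Fell bundle model in~\cite{KM}. For unital~$A$, we obtain a $\Cst$-discrete inclusion in the sense of Hern\'andez Palomares and Nelson. By their reconstruction theorem~\cite{HN}, $B$ is then a reduced crossed product for an outer action of a unitary tensor category. The closest earlier result is due to Hern\'andez Palomares and Mukohara~\cite{HM}, who build on work of Izumi~\cite{Izu}. They assume that the inclusion is irreducible and $\Cst$-discrete and that $A$ is separable and simple, and deduce $\Cst$-irreducibility and uniqueness of the conditional expectation. Theorem~\ref{B} needs no separability, and both the expectation and discreteness are among its conclusions. Unlike in the regular case, ``faithful'' cannot be weakened to ``almost faithful'' (Example~\ref{ex:toeplitz}).

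One would like a single theorem for weakly regular inclusions with arbitrary~$A$. Parts of it are true, but the key implication is false. For separable prime algebras, we determine exactly when it holds.

\begin{thmx}[The range of validity]\label{C}
Let $A$ be a $\Cst$-algebra.
\begin{enumerate}
\item A weakly regular inclusion $A\subseteq B$ is hereditarily essential if and only if $A$ supports every intermediate $\Cst$-algebra. It has a unique pseudo-expectation if and only if it is aperiodic.
\item If each nonzero ideal of $A$ contains a simple ideal, then all weakly regular, hereditarily essential inclusions $A\subseteq B$ are aperiodic.
\item If $A$ is separable and prime and has no simple ideal, then there is a hereditarily essential inclusion $A\subseteq B$ with more than one pseudo-expectation and with a conditional expectation $E$ such that $4E-\Id_B$ is completely positive. It is weakly regular and not aperiodic.
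\end{enumerate}
Thus, for separable prime~$A$, the conclusion of \textup{(2)} holds if and only if $A$ has a simple ideal.
\end{thmx}

Section~\ref{sec:central} introduces the common tool, local centrality, and shows that weak normalisers have this property. Section~\ref{sec:regular} proves Theorem~\ref{A}. Section~\ref{sec:general} contains the positive parts of Theorem~\ref{C}, and Section~\ref{sec:simple} proves Theorem~\ref{B}. The counterexamples of finite index are built in Section~\ref{sec:prime}.

\section{Weak normalisers and local centrality}\label{sec:central}

Throughout, $A\ne0$, inclusions $A\subseteq B$ are nondegenerate, and $\Cst$-correspondences over $A$ have nondegenerate left actions. A \emph{simple ideal} is a nonzero ideal that is simple as a $\Cst$-algebra. Let $\Her(A)$ be the set of nonzero hereditary $\Cst$-subalgebras of $A$, and let $D_1^+$ be the set of positive elements of norm one in~$D$.

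We follow the terminology of~\cite{KM}. A \emph{normaliser} is an element $n\in B$ with $n^*An\cup nAn^*\subseteq A$, and $A\subseteq B$ is \emph{regular} if normalisers span a dense subspace. The algebra $A$ \emph{detects ideals} in $B$ if each nonzero ideal of $B$ meets $A$ nontrivially. It \emph{supports} $B$ if each nonzero $b\in B^+$ dominates a nonzero element of $A^+$ in the Cuntz preorder; this implies detection of ideals. A \emph{pseudo-expectation} is a completely positive contraction $E$ from $B$ to the injective envelope $I(A)$ that fixes~$A$. Such maps always exist and are $A$-bimodule maps. The map $E$ is \emph{almost faithful} if $\ker E$ contains no nonzero ideal. For a Banach $A$-bimodule $Y$, put
\[
\Kish(Y)=\Bigl\{y\in Y:\inf_{d\in D_1^+}\norm{dyd}=0\text{ for all }D\in\Her(A)\Bigr\}.
\]
The inclusion is \emph{aperiodic} if $\Kish(B/A)=B/A$. A conditional expectation $E$ is \emph{outer} if $\ker E\subseteq\Kish(B)$. Pinching and the almost extension property enter only through the following known results.

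\begin{proposition}\label{known}
Let $A\subseteq B$ be a $\Cst$-inclusion.
\begin{enumerate}
\item $A$ detects ideals in $B$ if and only if all pseudo-expectations are almost faithful \cite[Section~2]{KM}. The inclusion is hereditarily essential if and only if all of them are faithful \cite[Theorem~3.5]{PZ}, \cite[Theorem~1.3.1]{Zar}.
\item An aperiodic inclusion has a unique pseudo-expectation. If this is faithful, then $A$ supports every intermediate $\Cst$-algebra \cite[Theorem~3.6]{KM0}.
\item A conditional expectation is outer if and only if the inclusion is aperiodic, and then it is pinching. If it is faithful and pinching, then $A$ supports every intermediate $\Cst$-algebra \cite[Section~2]{KM}.
\item For separable $B$, aperiodicity is equivalent to the almost extension property \cite[Theorem~5.5]{KM0}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{cut}
Let $D\in\Her(A)$, $a\in D_1^+$ and $0<\eta<1$. There are $e\in D_1^+$ and $D'\in\Her(D)$ with $\norm{e-a}\le\eta$ and $ed=d=de$ for all $d\in D'$.
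\end{lemma}
\begin{proof}
Take $e=\min\{a/(1-\eta),1\}$ and let $D'$ be generated by $(a-1+\eta)_+$.
\end{proof}

For $d\in(D')_1^+$, this gives $dad\ge(1-\eta)d^2$ and $\norm{dyd}\le\norm{aya}+2\eta\norm y$. Shrinking twice yields the known fact that $\Kish(Y)$ is a closed linear subspace.

Let $Y$ be either $B$ or a correspondence over~$A$. For finite columns $c=(c_i)$ and $c'=(c_i')$ over $A$ of equal length and $y\in Y$, write $c^*yc'=\sum c_i^*yc_i'$. Then $\norm{c^*yc'}\le\norm c\norm y\norm{c'}$. A \emph{$D$-column} is a column with entries in $\overline{DA}$.

\begin{definition}
An element $y\in Y$ is \emph{$\eps$-central on} $D\in\Her(A)$ if there is $K\ge0$ with
\begin{equation}\label{eq:central}
\norm{c^*yc'}\le\eps\norm c\norm{c'}+K\norm{c^*c'}\qquad\text{for all $D$-columns }c,c'.
\end{equation}
It is \emph{locally central} if, for all $D\in\Her(A)$ and $\eps>0$, it is $\eps$-central on some $D'\in\Her(D)$. The inclusion $A\subseteq B$ is \emph{locally central} if all elements of $B$ are.
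\end{definition}

Condition~\eqref{eq:central} passes to smaller hereditary subalgebras. So the locally central elements form a closed subspace. Applying~\eqref{eq:central} to the concatenated columns $(c_1,c_2)$ and $(c_1',-c_2')$ gives
\begin{equation}\label{eq:compare}
\norm{c_1^*yc_1'-c_2^*yc_2'}\le2\eps\mu^2+K\norm{c_1^*c_1'-c_2^*c_2'}
\end{equation}
for $D$-columns $c_1,c_1',c_2,c_2'$ of norm at most~$\mu$.

\begin{lemma}\label{scalar}
Let $C$ be an intermediate $\Cst$-algebra and let $b\in C$ be $\eps$-central on~$D$. Let $\phi\colon C\to\Bound(H)$ be a completely positive contraction that extends an irreducible representation $\pi$ of~$A$. Let $\xi\in\overline{\pi(D)H}$ be a unit vector and $\lambda=\ip\xi{\phi(b)\xi}$. Then $\norm{\phi(dbd)-\lambda\pi(d^2)}\le4\eps$ for all $d\in D_1^+$. If $b=b^*$, then $\phi(dbd)\ge(\lambda-2\eps)\pi(d^2)$.
\end{lemma}
\begin{proof}
Let $\zeta\in H'=\overline{\pi(D)H}$ be a unit vector. Kadison's Transitivity Theorem gives $a\in D_1^+$ with $\pi(a)\xi=\xi$ and a unitary $u$ in the unitisation of $D$ with $\pi(u)\xi=\zeta$. By~\eqref{eq:compare}, $\norm{au^*bua-aba}\le2\eps$. Since $\phi$ is an $A$-bimodule map, $|\ip\zeta{\phi(b)\zeta}-\lambda|\le2\eps$. So the compression of $\phi(b)-\lambda$ to $H'$ has numerical radius at most $2\eps$. Both claims follow.
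\end{proof}

Let $X$ be a correspondence over $A$ and $\pi$ an irreducible representation of $A$ on~$H$. For $x\in X$, define $x_\pi\colon H\to X\otimes_\pi H$ by $\xi\mapsto x\otimes\xi$. Then $\norm x=\sup_\pi\norm{x_\pi}$. We write the $\pi$-isotypic subspace of $X\otimes_\pi H$ as $H\otimes V_\pi$. The next lemma goes back to Kishimoto~\cite{Kis} for automorphisms; the use of excision follows~\cite{KM0}.

\begin{lemma}\label{excision}
Let $D\in\Her(A)$, $x\in X$ and $r=\inf_{a\in D_1^+}\norm{axa}$. For each unit vector $\xi\in\overline{\pi(D)H}$, the projection of $x\otimes\xi$ onto $\xi\otimes V_\pi$ has norm at least~$r$.
\end{lemma}
\begin{proof}
The vector state $f$ of $\xi$ is pure on~$D$. By \cite[Proposition~2.2]{AAP}, there is a decreasing net $(a_\lambda)$ in $D_1^+$ with $f(a_\lambda)=1$ and $\norm{a_\lambda ca_\lambda-f(c)a_\lambda^2}\to0$ for $c\in D$. Its strong limit $z\in D^{**}$ satisfies $zcz=f(c)z^2$ for $c\in D^{**}$. Taking for $c$ the support projection $p$ of $f$ shows that $z=p$.

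Fix $a=a_\nu$. Then $\norm{(1-a)a_\lambda}^2\le\norm{a_\lambda^2-a_\lambda aa_\lambda}\to0$. Hence
\[
r\le\limsup_\lambda\norm{a_\lambda axaa_\lambda}\le\lim_\lambda\norm{axaa_\lambda}=f(\ip{axa}{axa})^{1/2}=\norm{a_\nu(x\otimes\xi)}.
\]
In the limit over $\nu$, we get $r\le\norm{p(x\otimes\xi)}$. The minimal projection $p\in A^{**}$ acts on $X\otimes_\pi H$ as the projection onto $\xi\otimes V_\pi$.
\end{proof}

\begin{proposition}\label{corr}
Every element of a correspondence $X$ over $A$ is locally central.
\end{proposition}
\begin{proof}
Let $x,D,r$ be as in Lemma~\ref{excision} and let $\delta>0$. By Lemma~\ref{cut}, there are $D'\in\Her(D)$ and $e\in D_1^+$ acting as a unit on $D'$ such that $y=exe$ satisfies $\norm y^2\le r^2+\delta^2$. Fix an irreducible representation $\pi$ with $H'=\overline{\pi(D')H}\ne0$. For a unit vector $\xi\in H'$, the vectors $y_\pi\xi$ and $x_\pi\xi$ have the same projection $\xi\otimes v(\xi)$ onto $\xi\otimes V_\pi$. Lemma~\ref{excision} gives $\norm{v(\xi)}\ge r$. So
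\[
\norm{y_\pi\xi-\xi\otimes v(\xi)}\le\delta.
\]
Let $\xi,\zeta\in H'$ be orthonormal and $\theta=(\xi+\zeta)/\sqrt2$. Since $y_\pi$ is linear,
\[
\norm{\xi\otimes(v(\xi)-v(\theta))+\zeta\otimes(v(\zeta)-v(\theta))}\le(2+\sqrt2)\delta.
\]
Thus $\norm{v(\xi)-v(\zeta)}\le\sqrt2(2+\sqrt2)\delta\le5\delta$. Fix $\xi$ and define an intertwiner $w\colon H\to X\otimes_\pi H$ by $w\zeta=\zeta\otimes v(\xi)$. Then $\norm w\le\norm x$. The operator $y_\pi-w$ has norm at most $\delta$ on $\C\xi$ and at most $6\delta$ on $H'\ominus\C\xi$, hence at most $7\delta$ on~$H'$. For $D'$-columns $c,c'$, we have
\[
(c^*xc')_\pi=\sum_i c_i^*(y_\pi-w)\pi(c_i')+w\,\pi(c^*c').
\]
This has norm at most $7\delta\norm c\norm{c'}+\norm x\norm{c^*c'}$. If $\pi(D')=0$, then $(c^*xc')_\pi=0$. So $x$ is $7\delta$-central on~$D'$.
\end{proof}

\begin{definition}
A \emph{weak slice} for $A\subseteq B$ is a correspondence $X$ over $A$ with an $A$-bimodule map $T\colon X\to B$ such that $[T(x_i)^*T(x_j)]\le[\ip{x_i}{x_j}]$ in $\Mat_n(B)$ for all $n$ and $x_1,\dots,x_n\in X$.
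\end{definition}

\begin{lemma}\label{slices}
The weak normalisers form a subalgebra of $B$ containing~$A$. The inclusion is weakly regular if and only if the union of the ranges of all weak slices is dense. Weakly regular inclusions and aperiodic inclusions are locally central.
\end{lemma}
\begin{proof}
Elements of $A$ are normalisers. If $\Phi_b$ and $\Phi_c$ dominate conjugation by $b$ and~$c$, then $2\Phi_b+2\Phi_c$ and $\Phi_c\circ\Phi_b$ do so for $b+c$ and~$bc$.

If $(X,T)$ is a weak slice, then $T(x)$ is a weak normaliser with $\Phi(a)=\ip x{ax}$. Conversely, given $b$ and $\Phi$, let $X$ be the Hausdorff completion of $A\odot A$ for $\ip{a\otimes c}{a'\otimes c'}=c^*\Phi(a^*a')c'$. Then $T(a\otimes c)=abc$ defines a weak slice with $b\in\overline{T(X)}$. Bounded bimodule maps preserve local centrality. So weakly regular inclusions are locally central by Proposition~\ref{corr}.

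Finally, let $A\subseteq B$ be aperiodic and fix $b,D,\eps$. Lemma~\ref{cut} gives $a\in A$, $D'\in\Her(D)$ and $e\in D_1^+$ acting as a unit on $D'$ with $\norm{ebe-a}\le\eps$. By Proposition~\ref{corr} for $X=A$, the element $a$ is $\eps$-central on some $D''\in\Her(D')$. Then $b$ is $2\eps$-central on~$D''$.
\end{proof}

\begin{definition}\label{def:discrete}
Let $E\colon B\to A$ be a conditional expectation. A closed $A$-subbimodule $M\subseteq B$ is \emph{left bounded} if there is $K>0$ with $[m_im_j^*]\le K[E(m_im_j^*)]$ for all $n$ and $m_1,\dots,m_n\in M$. It has \emph{finite index} if both $M$ and $M^*$ are left bounded. The inclusion is \emph{discrete} if, for some faithful~$E$, the subbimodules of finite index span a dense subspace of~$B$.
\end{definition}

If $M$ is left bounded, then $M^*$ with the inner product $KE(x^*y)$ and the inclusion map is a weak slice. So discrete inclusions are weakly regular.

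\section{Regular inclusions with an arbitrary subalgebra}\label{sec:regular}

Let $n\in B$ be a normaliser. The closed linear span $M$ of $AnA$ contains~$n$. It is an imprimitivity bimodule between the ideals of $A$ spanned by $MM^*$ and $M^*M$.

\begin{lemma}\label{extend}
Let $\pi$ be an irreducible representation of $A$ on~$H$. If $M\otimes_\pi H$ contains a copy of~$\pi$, then $\pi$ extends to a representation of $\Cst(A,n)$ on the same space~$H$.
\end{lemma}
\begin{proof}
The induced representation on $M\otimes_\pi H$ is irreducible. So there is a unitary intertwiner $v\colon H\to M\otimes_\pi H$, and $MM^*$ acts nondegenerately on~$H$. The bimodule map $u(m)=v^*m_\pi$ satisfies
\[
u(m)^*u(m')=\pi(m^*m'),\qquad u(m)u(m')^*=\pi(mm'^*).
\]
Hence $m^*\otimes\xi\mapsto u(m)^*\xi$ is an isometric intertwiner $M^*\otimes_\pi H\to H$.

By extending a pure state, choose an irreducible representation $\sigma$ of $\Cst(A,n)$ whose restriction to $A$ contains~$\pi$. By the above, $\sigma(M)$ and $\sigma(M^*)$ preserve the $\pi$-isotypic subspace $H\otimes L$. So this is the whole space. The rule $u(m)\xi\otimes l\mapsto\sigma(m)(\xi\otimes l)$ preserves inner products, commutes with $A$, and has total domain and range. It therefore defines a unitary $1\otimes w$. Thus $\sigma(m)=u(m)\otimes w$ for $m\in M$. Now $1\otimes w$ commutes with the image of $\sigma$, so $w$ is a scalar. Then $1\otimes\Bound(L)$ commutes with the image of~$\sigma$, and so $\dim L=1$.
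\end{proof}

\begin{proposition}\label{single}
If $A$ detects ideals in $C=\Cst(A,n)$, then $n+A\in\Kish(B/A)$.
\end{proposition}
\begin{proof}
Fix $D\in\Her(A)$ and $\eps>0$. By Proposition~\ref{corr} for $X=M$, we may shrink $D$ so that $n$ is $\eps$-central on~$D$. If $\inf_{d\in D_1^+}\norm{dnd}=0$, there is nothing to prove. Otherwise, let $\Omega$ be a set of representatives for the irreducible representations of $A$ that do not vanish on~$D$. By Lemmas \ref{excision} and~\ref{extend}, each $\pi\in\Omega$ extends to a representation $\sigma_\pi$ of $C$ on the same space. Lemma~\ref{scalar} gives scalars $\lambda_\pi$ with $|\lambda_\pi|\le\norm n$ and
\[
\norm{\sigma_\pi(dnd-\lambda_\pi d^2)}\le4\eps\qquad\text{for all }d\in D_1^+.
\]
Partition $\Omega$ into finitely many nonempty sets $\Omega_1,\dots,\Omega_k$ on each of which $\lambda_\pi$ varies by at most~$\eps$. Let $J_0$ be the ideal of $A$ generated by $D$ and put $J_i=J_{i-1}\cap\bigcap_{\pi\in\Omega_i}\ker\pi$. Then $J_0\ne0$ and $J_k=0$. Choose $i$ with $J=J_{i-1}\ne0$ and $J_i=0$. The kernel $N$ of $\sigma=\bigoplus_{\pi\in\Omega_i}\sigma_\pi$ satisfies $N\cap J=0$.

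Let $J_C$ be the ideal of $C$ generated by~$J$. For $a\in N\cap A$, $j\in J$ and a normaliser $m\in C$, we have $j^*m^*a^*amj\in N\cap J=0$. As normalisers span a dense subspace of~$C$, it follows that $(N\cap A)J_C=0$. So the ideal $N\cap J_C$ meets $A$ trivially, and it vanishes by assumption. Thus $\sigma$ is isometric on~$J_C$.

Since $0\ne J\subseteq J_0$, there is $d\in(D\cap J)_1^+$. Let $\lambda=\lambda_\pi$ for some $\pi\in\Omega_i$. Then $dnd-\lambda d^2\in J_C$, and so $\norm{dnd-\lambda d^2}=\norm{\sigma(dnd-\lambda d^2)}\le5\eps$.
\end{proof}

The following lemma is due to Pitts~\cite{Pit} for regular masas.

\begin{lemma}\label{kernel}
If a regular inclusion has a unique pseudo-expectation $E$, then $L=\{b\in B:E(b^*b)=0\}$ is an ideal. Hence $E$ is faithful if it is almost faithful.
\end{lemma}
\begin{proof}
The set $L$ is a closed left ideal with $LA\subseteq L\subseteq\ker E$. Let $b\in L$, let $n$ be a normaliser and put $c=n^*b^*bn$. We must show that $E(c)=0$. The ideal $J$ of $\Cst(A,c)$ generated by $c$ is the closed span of the words $a_0ca_1\cdots ca_k$ with $k\ge1$ and $a_i\in A$. Since $na_kn^*\in A$, we have $Jn^*\subseteq L$. If $a\in J\cap A$ and $a_0\in A$, then $na_0^*a^*aa_0n^*\in L\cap A=0$. So $aa_0n^*=0$. This gives $aJ=0$ and hence $a=0$. Therefore, the identity on $A$ extends to a ${}^*$-homomorphism $\Cst(A,c)=A+J\to A$ that kills~$c$. This extends to a pseudo-expectation on~$B$, which must be~$E$.
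\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Clearly, (1) implies (2). Since $\Kish(B/A)$ is a closed subspace, (2) implies (4) by Proposition~\ref{single}. Lemma~\ref{kernel} gives (6)$\Rightarrow$(7), and Proposition~\ref{known} gives (4)$\Rightarrow$(5)$\Rightarrow$(6) and (7)$\Rightarrow$(1). By the same proposition, (5) and (7) together imply (3), which implies~(1). The remaining claims follow from parts (3) and (4) of Proposition~\ref{known}.
\end{proof}

\begin{example}[A regular, hereditarily essential inclusion that is not topologically graded]\label{ex:ungraded}
Let $\mathcal T=\Comp+\mathrm C[0,1]\subseteq\Bound(L^2[0,1])$ and let $\mathcal T_\infty$ be its infinite minimal tensor power. Then $K_n=\Comp^{\otimes n}\otimes1$ is a simple, essential ideal in $\mathcal T_n=\mathcal T^{\otimes n}\otimes1$. Let $h_j$ be the coordinate function in the $j$th factor and put
\[
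A=\overline{\sum_{n\ge0}K_n},\qquad h=\sum_{j\ge1}2^{-j}h_j,\qquad B=\Cst(A,h).
\]
Since $[h,A]\subseteq A$, the unitaries $\exp(\mathrm ish)$, $s\in\mathbb R$, normalise~$A$. So $A\subseteq B$ is regular. Any pseudo-expectation $E$ extends to $\mathcal T_\infty$. For $b\in\mathcal T_n$ and $x,y\in K_n$, we have $xE(b)y=xby$. Hence $E$ is isometric, and so $A\subseteq B$ is hereditarily essential.

Suppose that the inclusion is topologically graded in the sense of \cite[Section~3]{KM}. Then $B$ is the closed span of nonzero closed subbimodules $M$ with $MM^*\cup M^*M\subseteq A$ such that some pseudo-expectation kills $M(M\cap A)^\perp$. As pseudo-expectations are injective here, the ideal $M\cap A$ is nonzero. It meets $K_0+\dots+K_n$ nontrivially for some~$n$, and then it contains~$K_n$. Thus $mK_n\subseteq MM^*\subseteq A$ for $m\in M$.

Each $t\in[0,1]^{\mathbb N}$ defines a character $\chi_t$ of $\mathcal T_\infty$. It factors through the homomorphism $\mathcal T_\infty\to\mathcal T_n$ that evaluates the later factors at $t_{n+1},t_{n+2},\dots$. On $A$, this homomorphism is independent of~$t$. Since $mK_n\subseteq A$, so is its value at~$m$. Thus $\chi_t(m)$ depends only on $t_1,\dots,t_n$. On the other hand, for each $b\in B$ there is $F_b\in\mathrm C[0,1]$ with $\chi_t(b)=F_b(\sum2^{-j}t_j)$. So $F_m$ is constant on all intervals of length $2^{-n}$, hence constant. Then $F_b$ is constant for all $b\in B$, which contradicts $F_h(s)=s$.
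\end{example}

\section{Locally central inclusions}\label{sec:general}

We prove the first two parts of Theorem~\ref{C} for all locally central inclusions. The first step below is R\o rdam's relative fullness argument \cite[Section~3]{Ror}.

\begin{proposition}\label{supports}
Let $A\subseteq B$ be locally central and hereditarily essential. For each nonzero $b\in B^+$, there are $c\in A$ and a nonzero $a\in A^+$ with $c^*bc\ge a$. So $A$ supports every intermediate $\Cst$-algebra.
\end{proposition}
\begin{proof}
We use the following observation. If $y\in B^+$, $a\in A^+$ and $y\ge a-\eta$ with $0<\eta<\norm a$, then
\begin{equation}\label{eq:cut}
gyg\ge g^3\ne0\qquad\text{for }g=(a-\eta)_+\in A.
\end{equation}
The ideal generated by $b$ in $\Cst(A,b)$ contains some $a_0\in A_1^+$ and lies in the closed span of $BbA$. So there is $w=\sum_{i=1}^ny_ib^{1/2}c_i$ with $y_i\in B$, $c_i\in A$ and $w^*w\ge a_0^2-1/2$. Now $w^*w\le\norm{\sum y_iy_i^*}\sum c_i^*bc_i$. Using~\eqref{eq:cut} and changing the~$c_i$, we obtain
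\begin{equation}\label{eq:full}
\sum_{i=1}^nc_i^*bc_i\ge a\qquad\text{for some }a\in A_1^+.
\end{equation}
Put $b_{ij}=c_i^*bc_j$ and $\eps=1/(8n^2)$. Choose $D\in\Her(A)$ such that $dad\ge d^2/2$ for $d\in D^+$ and all $b_{ij}$ are $\eps$-central on~$D$.

Suppose that $D$ has an irreducible representation of dimension at least~$n$. By Kadison's Transitivity Theorem, $\Mat_n$ is a quotient of a subalgebra of~$D$. Since $\mathrm C_0((0,1],\Mat_n)$ is projective~\cite{Lor}, there are $d\in D_1^+$ and $z_1,\dots,z_n\in D$ with $z_i^*z_j=\delta_{ij}d^2$. By \eqref{eq:compare}, $\norm{z_i^*b_{ij}z_j-\delta_{ij}db_{ii}d}\le2\eps$. So $c=\sum c_iz_i$ satisfies $c^*bc\ge d^2/2-1/4$, and \eqref{eq:cut} finishes this case.

Otherwise, $D$ is of Type~I and contains a commutative $D_0\in\Her(D)$. Pick $d\in(D_0)_1^+$ and $i$ with $db_{ii}d\ne0$. By \eqref{eq:full} for this element, there are $x_j\in A$ and $a'\in A_1^+$ with $\sum x_j^*db_{ii}dx_j\ge a'$. This forces $a'x_k^*d\ne0$ for some~$k$. Then $z_j=dx_jx_k^*d$ and $a''=dx_ka'x_k^*d\ne0$ lie in $D_0$, and $\sum z_j^*b_{ii}z_j\ge a''$. Let $\chi$ be a character of $D_0$ with $\chi(a'')>0$. If $g\in(D_0)_1^+$ is supported close enough to~$\chi$, then
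\[
\Bigl(\sum_j|\chi(z_j)|^2\Bigr)gb_{ii}g\ge\chi(a'')(g^2-1/2).
\]
Again, \eqref{eq:cut} finishes the proof.
\end{proof}

\begin{proposition}\label{unique}
A locally central inclusion with a unique pseudo-expectation $E$ is aperiodic.
\end{proposition}
\begin{proof}
Let $h=h^*\in B$, $D\in\Her(A)$ and $\eps>0$. Shrink $D$ so that $h$ is $\eps$-central on~$D$. Let $\beta=\beta(h,D)$ be the infimum of all $t$ such that, for some $D'\in\Her(D)$, we have $dhd\le td^2$ for all $d\in(D')^+$. We claim that
\begin{equation}\label{eq:beta}
E(dhd)\ge(\beta-2\eps)d^2\qquad\text{for all }d\in D^+.
\end{equation}

Let $\pi$ be an irreducible representation of $A$ on $H_\pi$ with $\pi(D)\ne0$. Choose $\xi$, $f$ and $(a_\lambda)$ as in the proof of Lemma~\ref{excision}. Fix $\lambda$, $t<\beta$ and $0<\eta<1$. The hereditary subalgebra generated by $(a_\lambda-1+\eta)_+$ contains some $d\ge0$ with $dhd\not\le td^2$. So there is a state $\psi$ on the unitisation of~$B$, of the form $\psi_0(d\,\cdot\,d)/\psi_0(d^2)$, with $\psi(h)\ge t$ and $\psi(a_\lambda)\ge1-\eta$. By compactness, there is a state $\psi$ with $\psi(h)\ge\beta$ and $\psi(a_\lambda)=1$ for all~$\lambda$. It extends~$f$. Compressing its GNS representation to $H_\pi$ gives a completely positive contraction $\phi_\pi\colon B\to\Bound(H_\pi)$ extending~$\pi$. By Lemma~\ref{scalar}, $\phi_\pi(dhd)\ge(\beta-2\eps)\pi(d^2)$ for $d\in D^+$. If $\pi(D)=0$, any completely positive contractive extension $\phi_\pi$ satisfies this.

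The algebra $A$ embeds in $\prod_\pi\Bound(H_\pi)$. By injectivity, the inclusion $A\subseteq I(A)$ extends to a completely positive contraction on this product. Composing it with $(\phi_\pi)_\pi$ gives a pseudo-expectation, which must be~$E$. This proves~\eqref{eq:beta}.

Choose $D_1\in\Her(D)$ with $dhd\le(\beta+\eps)d^2$ for all positive $d\in D_1$. Put $\alpha=-\beta(-h,D_1)$ and choose $d\in(D_1)_1^+$ with $dhd\ge(\alpha-\eps)d^2$. The claim for $-h$ and $D_1$ gives $E(dhd)\le(\alpha+2\eps)d^2$. So $\beta\le\alpha+4\eps$, and $\norm{dhd-\alpha d^2}\le5\eps$.
\end{proof}

Inside a simple ideal, approximate centrality can be improved to exact centrality.

\begin{lemma}\label{exact}
Let $I$ be a simple ideal of $A$, let $Y$ be $B$ or a correspondence over $A$, and let $y\in Y$ be locally central. For $D\in\Her(I)$ and $\eps>0$, there are a bounded $A$-bimodule map $v\colon I\to Y$ and $d\in D_1^+$ with $\norm{dyd-v(d^2)}\le2\eps$.
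\end{lemma}
\begin{proof}
Choose $D\supseteq D_1\supseteq D_2\supseteq\cdots$ in $\Her(A)$ such that $y$ is $\eps/k$-central on~$D_k$. A \emph{factorisation} of $a\in I$ is a bounded sequence of pairs $(c_k,c_k')$ of $D_k$-columns with $c_k^*c_k'\to a$. Each $D_k$ generates $I$ as an ideal. So every $a\in I^+$ has a factorisation with $c_k=c_k'$. By concatenation, every $a\in I$ has a factorisation.

For $l,m\ge k$, the estimate~\eqref{eq:compare} with $\eps/k$ applies to $(c_l,c_l')$ and $(c_m,c_m')$. Hence $(c_l^*yc_l')_l$ is a Cauchy sequence. Alternating between two factorisations shows that its limit $v(a)$ depends only on~$a$. Concatenation shows that $v$ is linear. It is a bimodule map because $(c_ka_1^*,c_k'a_2)$ is a factorisation of $a_1aa_2$. It is bounded because $\norm{v(a)}\le\norm y\norm a$ for $a\ge0$. For $d\in(D_1)_1^+$, the desired estimate follows by applying~\eqref{eq:compare} to $(d,d)$ and a factorisation $(c_k,c_k)$ of~$d^2$.
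\end{proof}

\begin{lemma}\label{commutant}
Let $I$ be a simple ideal of $A$ and $B_I=\overline{IBI}$. Each bounded $A$-bimodule map $v\colon I\to B$ is multiplication by an element of $I'\cap\Mult(B_I)$. If $A\subseteq B$ is hereditarily essential, then $I'\cap\Mult(B_I)=\C1$.
\end{lemma}
\begin{proof}
The map $v$ has range in~$B_I$. For an approximate unit $(e_\lambda)$ of $I$ and $a\in I$, both $v(e_\lambda)a$ and $av(e_\lambda)$ tend to $v(a)$. So $v(e_\lambda)$ converges strictly to the required multiplier.

Let $z\in I'\cap\Mult(B_I)$ be self-adjoint with spectrum~$S$. As $I$ is simple, the ideals of $I\otimes\mathrm C(S)$ are $I\otimes\mathrm C_0(U)$ for open $U\subseteq S$. So $a\otimes g\mapsto ag(z)$ is an isomorphism onto a subalgebra $C\subseteq B$. This is an ideal in the intermediate algebra $A+C$, and $A\cap C=I$. For $s\in S$, the ideal $I\otimes\mathrm C_0(S\setminus\{s\})$ of $A+C$ meets $A$ trivially. If the inclusion is hereditarily essential, then $S=\{s\}$.
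\end{proof}

\begin{proposition}\label{socle}
Assume that each nonzero ideal of $A$ contains a simple ideal. A hereditarily essential inclusion $A\subseteq B$ is aperiodic if and only if it is locally central.
\end{proposition}
\begin{proof}
One direction is in Lemma~\ref{slices}. For the other, let $b\in B$, $D\in\Her(A)$ and $\eps>0$. The ideal generated by $D$ contains a simple ideal $I$, and $D\cap I\ne0$. Lemma~\ref{exact} gives $d\in(D\cap I)_1^+$ and $v\colon I\to B$ with $\norm{dbd-v(d^2)}\le2\eps$. By Lemma~\ref{commutant}, $v(d^2)\in A$.
\end{proof}

In particular, local centrality is exactly what an arbitrary $\Cst$-irreducible inclusion needs in order to be aperiodic.

\section{Weakly regular inclusions with a simple subalgebra}\label{sec:simple}

Up to the proof of Theorem~\ref{B}, we assume that $A$ is simple, $A\subseteq B$ is weakly regular and $A'\cap\Mult(B)=\C1$. By Lemma~\ref{commutant}, every bounded bimodule map $A\to B$ is then a scalar multiple of the inclusion.

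For a correspondence $X$, let $Z(X)$ be the space of bounded bimodule maps $v\colon A\to X$. They are adjointable, with $v^*(ax)=\ip{v(a^*)}x$. For $v,w\in Z(X)$, the multiplier $v^*w$ of $A$ is central and hence scalar. This makes $Z(X)$ a Hilbert space. Let $\End(X)$ be the $\Cst$-algebra of adjointable bimodule maps on~$X$.

\begin{proposition}\label{expectation}
There is an outer conditional expectation $E\colon B\to A$. For each correspondence $X$ and bounded bimodule map $T\colon X\to B$, there is $R\in Z(X)$ with $E\circ T=R^*$.
\end{proposition}
\begin{proof}
For $v\in Z(X)$, the map $Tv\colon A\to B$ is a scalar. This defines a bounded linear functional on $Z(X)$. So there is $R\in Z(X)$ such that $T_0=T-R^*$ satisfies $T_0v=0$ for all $v\in Z(X)$. Then $dT_0(x)d=T_0(dxd-v(d^2))$ for all $v$, $x\in X$ and $d\in A$. Proposition~\ref{corr} and Lemma~\ref{exact} now give $T_0(X)\subseteq\Kish(B)$.

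Let $N$ be the closed span of all such ranges $T_0(X)$. It is an $A$-subbimodule contained in $\Kish(B)$, and $A+N$ is dense in $B$ by Lemma~\ref{slices}. Let $a\in A$ with $\norm a=1$, $y\in N$ and $\eta>0$. By Lemma~\ref{cut} and since $a^*y\in\Kish(B)$, there is $d\in A_1^+$ with $\norm{da^*ad}\ge1-\eta$ and $\norm{da^*yd}\le\eta$. Thus $\norm{a+y}\ge1-2\eta$. So $B=A\oplus N$ and the projection $E$ onto $A$ is contractive. By Tomiyama's Theorem, $E$ is a conditional expectation. It has the stated properties by construction.
\end{proof}

We now show that faithfulness of $E$ forces discreteness. This is a $\Cst$-algebraic counterpart of the symmetry between left and right for discrete subfactors in~\cite{ILP}. For the rank-one operators $\theta_{x,y}=x\ip y{\cdot}$, we use the formula \cite[Lemma~2.1]{KPW}
\begin{equation}\label{eq:theta}
\Bigl\lVert\sum\theta_{x_i,y_i}\Bigr\rVert=\bigl\lVert[\ip{x_i}{x_j}]^{1/2}[\ip{y_i}{y_j}]^{1/2}\bigr\rVert.
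\end{equation}
Given a weak slice $(X,T)$, call a projection $P\in\End(X)$ \emph{good} if $AP\subseteq\Comp(X)$ and $T(PX)$ is closed and left bounded.

\begin{lemma}\label{good}
Let $E$ be faithful. For each weak slice $(X,T)$ with $T\ne0$, there is a nonzero good projection that vanishes on $\ker T$.
\end{lemma}
\begin{proof}
Choose $x_0$ with $T(x_0)\ne0$. Then $E(T(x_0)T(x_0)^*)\ne0$. Approximating $T(x_0)^*$ by Lemma~\ref{slices}, we find a weak slice $(Y,U)$ with $E(T(x_0)U(Y))\ne0$. Let $\mathcal E$ be the correspondence obtained by completing $B$ for the inner product $E(b^*b')$, and let $\Lambda\colon B\to\mathcal E$ be the canonical injection.

For $z=\sum x_i\otimes y_i\in X\otimes_AY$, put $c=[\ip{x_i}{x_j}]^{1/2}$ and let $w$ be the column with entries $U(\sum_jc_{kj}y_j)$. Then $w^*w\le\ip zz$. The element $b=\sum T(x_i)U(y_i)$ satisfies $b^*b\le w^*w$. By \eqref{eq:theta}, the operator
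\[
\Theta(z)=\sum\theta_{x_i,\Lambda(U(y_i)^*)}\in\Comp(\mathcal E,X)
\]
satisfies $\norm{\Theta(z)}^2=\norm{E(ww^*)}\le\norm z^2$. So both $z\mapsto b$ and $\Theta$ extend to contractions on $X\otimes_AY$. Proposition~\ref{expectation} gives $R\in Z(X\otimes_AY)$ with $R^*(x\otimes y)=E(T(x)U(y))$.

Let $L_x\colon Y\to X\otimes_AY$ be the map $y\mapsto x\otimes y$. There is a unique conjugate-linear map $\gamma\colon X\to Y$ with
\[
\ip{\gamma(x)}y=E(T(x)U(y)),
\]
namely, $\gamma(a^*x)=L_x^*R(a)$ for $a\in A$. Define a bimodule map $G\colon X\to\mathcal E$ by $Gx=\Lambda(U(\gamma(x))^*)$. It vanishes on $\ker T$. It is nonzero because $E(T(x_0)U(\gamma(x_0)))=\ip{\gamma(x_0)}{\gamma(x_0)}\ne0$. The identity $\Theta(z)^*x=\Lambda(U(L_x^*z)^*)$, checked on elementary tensors, gives $G(a^*x)=\Theta(R(a))^*x$. So $G$ is adjointable, and $G^*a=\Theta(R(a))$ is compact for all $a\in A$.

For $t\in\End(X)$, we have $t\Theta(z)=\Theta((t\otimes1)z)$. Hence
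\[
\norm{tG^*}^2\le\norm{(t\otimes1)R}^2=\omega(t^*t),
\]
where $\omega(t)=R^*(t\otimes1)R$ is a positive scalar-valued functional. Let $t_1,\dots,t_l$ be continuous functions of $G^*G$ that are positive, of norm one, and have disjoint supports in $[\delta,\infty)$ for some $\delta>0$. Then $l\delta\le\sum\norm{t_iG^*}^2\le\omega(1)$. So the nonzero spectrum of $G^*G$ is discrete. Let $P$ be the spectral projection for $\kappa=\norm G^2$. Since $P=\kappa^{-1}PG^*G$, it vanishes on $\ker T$, and $AP\subseteq\Comp(X)$.

Let $x\in\Mat_n(PX)$, $m=T(x)$ and $y=[\gamma(x_{ji})]\in\Mat_n(Y)$, with maps applied entrywise. The $\Mat_n(A)$-valued inner products satisfy
\[
\kappa\ip xx=E(U(y)U(y)^*),\qquad\ip yy=E(mU(y)).
\]
Since $\norm{U(y)}\le\norm y$, the Cauchy--Schwarz inequality gives
\[
\kappa\norm m^2\le\kappa\norm x^2\le\norm y^2\le\norm{E(mm^*)}.
\]
So $T$ is bounded below on $PX$, and $T(PX)$ is closed. Replacing $m$ by $(E(mm^*)+\eta)^{-1/2}m$ and letting $\eta\to0$ gives $\kappa mm^*\le E(mm^*)$. For $m$ with one nonzero column, this says that $T(PX)$ is left bounded.
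\end{proof}

\begin{proposition}\label{discrete}
If $E$ is faithful, then $A\subseteq B$ is discrete. If $A$ is also unital, then $B$ is the closed span of subbimodules of finite index that are finitely generated on both sides; so the inclusion is $\Cst$-discrete in the sense of~\cite{HN}.
\end{proposition}
\begin{proof}
Let $(X,T)$ be a weak slice. We claim that $T(X)$ lies in the closed span of the bimodules $T(PX)$ for good~$P$. By~\eqref{eq:theta}, $\Psi(\theta_{x,y})=T(x)T(y)^*$ defines a positive, contractive bimodule map $\Psi\colon\Comp(X)\to B$. Let $P\in\End(X)$ be a projection with $AP\subseteq\Comp(X)$. Then $a\mapsto\Psi(aP)$ is a bimodule map $A\to B$, hence a scalar $\lambda(P)\in[0,1]$. For $x\in PX$ with $\norm x\le1$ and $a\in A$,
\[
aT(x)T(x)^*a^*=\Psi(a\theta_{x,x}a^*)\le\Psi(aa^*P)=\lambda(P)aa^*.
\]
Thus $\norm{TP}^2\le\lambda(P)$.

Let $(P_i)$ be a maximal orthogonal family of nonzero good projections. Put $P_F=\sum_{i\in F}P_i$ for finite sets~$F$. As $\lambda$ is additive, $\sum\lambda(P_i)\le1$ and $\norm{TP_F}^2\le\sum_{i\in F}\lambda(P_i)$. So $T_\infty=\lim_FT(1-P_F)$ exists in norm. The pair $(X,T_\infty)$ is a weak slice, and $T_\infty P_i=0$ for all~$i$. If $T_\infty\ne0$, Lemma~\ref{good} gives a nonzero projection $P$, good for $T_\infty$, with $PP_i=0$ for all~$i$. Then $T_\infty P=TP$, so $P$ is good for~$T$. This contradicts maximality. Hence $T=\sum TP_i$, which proves the claim.

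Thus $B$ is the closed span of left bounded bimodules $M=T(PX)$. Apply the claim to the weak slice~$M^*$. It shows that $M^*$ is the closed span of left bounded bimodules $N=QM^*$ for good $Q\in\End(M^*)$. Since $N^*\subseteq M$ is left bounded as well, $N^*$ has finite index. These bimodules $N^*$ span a dense subspace of~$B$.

If $A$ is unital, then $P$ and $Q$ are compact projections. So $M$ and $N$ are finitely generated right modules. Then $M^*$ and its quotient $N$ are finitely generated left modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
As $A$ is simple and $A\subseteq B$ is nondegenerate, (1) means that the inclusion is hereditarily essential. So (1) implies (5) by Lemma~\ref{commutant} and Proposition~\ref{known}. Under (5), Proposition~\ref{expectation} gives an outer conditional expectation. It is the only pseudo-expectation, so it is faithful. This proves (6) and~(7), and Proposition~\ref{discrete} gives~(9). Clearly, (9) implies (5), and (2) implies (1). Proposition~\ref{known} gives (7)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1) and (7)$\Rightarrow$(8)$\Rightarrow$(2).

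It remains to derive (5) from (6). Let $E$ be the faithful conditional expectation and let $z\in A'\cap\Mult(B)$ be positive and invertible. As $A$ is simple, there are scalars $\mu_k>0$ with $E(z^ka)=\mu_ka$ for $a\in A$. Then $b\mapsto\mu_2^{-1}E(zbz)$ is a faithful conditional expectation, so it equals~$E$. For $b=z^2a$, this gives $\mu_4=\mu_2^2$. Hence $E(a^*(z^2-\mu_2)^2a)=0$ for all $a\in A$, and $z$ is a scalar.
\end{proof}

For regular inclusions with simple~$A$, it suffices for $\Cst$-irreducibility that $B$ be simple and $A'\cap\Mult(B)=\C1$, see~\cite{KM}. This does not extend to weakly regular inclusions.

\begin{example}[Faithfulness is needed]\label{ex:toeplitz}
Let $A=\bigotimes_{n\ge1}\Mat_2$ and let $\rho$ be the endomorphism that moves the $n$th factor to position $2n-1$. Let $L\colon A\to A$ apply the tracial state to the even factors, followed by~$\rho^{-1}$. Complete $A$ to a correspondence $X$ with $a\cdot x\cdot c=ax\rho(c)$ and $\ip xy=L(x^*y)$. Let $s$ be the creation operator of $1\in X$ on the Fock module $\bigoplus_{n\ge0}X^{\otimes n}$, and put $B=\Cst(A,s)$. Then $s^*as=L(a)$ and $sa=\rho(a)s$. So $\rho(a)-sas^*=\rho(a)(1-ss^*)$ is completely positive in~$a$. Thus $s$ and $s^*$ are weak normalisers, and $A\subseteq B$ is weakly regular.

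Fix $a\in A$, $D\in\Her(A)$, $d\in D_1^+$ and $m\ge1$. Let $g_k$ be a projection of trace $2^{-m}$ in the even factors beyond position~$k$. The sequence $(g_k)$ is central and $\norm{dg_kd}\to1$. So $d_k=dg_kd/\norm{dg_kd}$ satisfies
\[
\limsup_k\norm{d_kas}^2=\limsup_k\norm{L(a^*d_k^2a)}\le2^{-m}\norm a^2.
\]
Hence $AsB$ and $Bs^*A$ lie in $\Kish(B)$. Together with $A$, they span a dense subspace. So the inclusion is aperiodic. Its unique pseudo-expectation is the compression $E$ to $X^{\otimes0}=A$. This is almost faithful because $X^{\otimes0}$ is cyclic. Therefore, $B$ is simple. If $z\in A'\cap B$ is self-adjoint with spectrum~$S$, then $\Cst(A,z)\cong A\otimes\mathrm C(S)$, and all point evaluations extend to pseudo-expectations. So $z$ is a scalar. However, $E(ss^*)=0$, and so $A\subseteq B$ is not $\Cst$-irreducible.
\end{example}

\section{Inclusions of finite index with a prime subalgebra}\label{sec:prime}

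We perturb the inclusion $1\otimes A\subseteq\Mat_2(A)$ by an infinite product of unitaries, attached to smaller and smaller ideals. The perturbation keeps the pseudo-expectations distinct and makes all of them faithful. We identify $a$ with $1\otimes a$, view $\Mat_2$ as the scalar matrices, and write $\tr(y)=(y_{11}+y_{22})/2$.

\begin{lemma}\label{twist}
Let $I$ be a separable $\Cst$-algebra, $F\subseteq\Mult(I)$ a separable unital $\Cst$-subalgebra and $\eps>0$. Let $q$ be the quotient map modulo $\Mat_2(I)$. There are a unitary $u\in\Mat_2(\Mult(I))$ with $\norm{u-1}\le\eps$ and $\gamma>0$ such that, for all $a\in F$, $y\in\Mat_2(F)$ and rank-one projections $p\in\Mat_2$,
\[
uau^*-a\in\Mat_2(I),\qquad\tr(u^*yu)-\tr(y)\in I,\qquad\norm{q(yup)}\ge\gamma\norm{q(y)}.
\]
\end{lemma}
\begin{proof}
Let $(e_j)$ be an approximate unit of $I$ that is quasicentral for~$F$, see~\cite{Arv}, with $e_{j+1}e_j=e_j$. For $y\in\Mat_2(F)$ and fixed~$j$, we have $\lim_l\norm{y(e_l-e_j)}=\norm{y(1-e_j)}\ge\norm{q(y)}$. After passing to a subsequence, the elements $f_j=e_{j+1}-e_j$ therefore satisfy
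\[
\liminf_j\norm{yf_j}\ge\norm{q(y)}\qquad\text{for all }y\in\Mat_2(F),
\]
and $\sum_j\norm{[f_j,a]}<\infty$ for $a$ in a dense subset of~$F$. Let $(t_j)$ be the periodic sequence with period $0,0,0,1,1,1,2,2,2$. The sum $k=\sum t_jf_j$ converges strictly, $0\le k\le2$, and $[k,F]\subseteq I$. We have $f_if_j=0$ for $|i-j|\ge2$ and $(f_{j-1}+f_j+f_{j+1})f_j=f_j$. So, for each $s\in\{0,1,2\}$, there are infinitely many $j$ with $kf_j=sf_j$.

Choose a continuous path $w\colon[0,2]\to\mathrm U(2)$ within distance $\eps$ of~$1$ such that $w(0)=1$ and $w(1),w(2)$ have no common eigenvector. Put $u=w(k)$. Its entries lie in the commutative algebra $\Cst(1,k)$ and commute with $F$ modulo~$I$. This gives the first two assertions.

The matrix $\sum_{s=0}^2w(s)pw(s)^*$ is invertible for each~$p$. By compactness, it is at least $3\gamma^2$ for some $\gamma>0$ independent of~$p$. Hence $\max_s\norm{q(yw(s)p)}\ge\gamma\norm{q(y)}$. If $kf_j=sf_j$, then $yupf_j=yw(s)pf_j$. Since $f_j\to0$ strictly,
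\[
\norm{q(yup)}\ge\limsup_j\norm{yupf_j}\ge\norm{q(yw(s)p)}\qquad\text{for }s=0,1,2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Parts (1) and (2) follow from Lemma~\ref{slices} and Propositions \ref{known}, \ref{supports}, \ref{unique} and~\ref{socle}. A simple ideal in a prime algebra lies in every nonzero ideal. So the last sentence follows from (2) and~(3). It remains to prove (3).

\emph{The construction.} The nonzero ideals of $A$ have zero intersection, as otherwise this would be a simple ideal. Thus $\norm a=\sup_{I\ne0}\norm{a+I}$ for $a\in A$. By separability, countably many nonzero ideals already have zero intersection. Since $A$ is prime, we get essential ideals $A=I_0\supseteq I_1\supseteq\cdots$ with $\bigcap I_n=0$. The local multiplier algebra embeds in $I(A)$ by~\cite{FP}. So
\[
\Mult(I_0)\subseteq\Mult(I_1)\subseteq\dots\subseteq I(A).
\]
Choose $u_n\in\Mat_2(\Mult(I_n))$ and $\gamma_n>0$ recursively by Lemma~\ref{twist}. At step~$n$, take $I=I_n$, let $F$ be generated by $1$, $A$ and the entries of $u_1,\dots,u_{n-1}$, and let $\eps=2^{-n-2}\min\{1,\gamma_1,\dots,\gamma_{n-1}\}$. The products $U_n=u_1\cdots u_n$, with $U_0=1$, converge in norm to a unitary $U\in\Mat_2(I(A))$. Moreover,
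\[
\norm{U-1}\le1/4,\qquad U=U_nr_n\quad\text{with }\norm{r_n-1}\le\gamma_n/2.
\]
Put $B=U^*\Mat_2(A)U$. For $a\in A$ and $y\in\Mat_2(A)$, Lemma~\ref{twist} gives
\[
U_naU_n^*-U_{n-1}aU_{n-1}^*\in\Mat_2(I_n),\qquad\tr(U_n^*yU_n)-\tr(U_{n-1}^*yU_{n-1})\in I_n.
\]
Summing over $n$ shows that $A\subseteq B$ and $\tr(B)\subseteq A$. So $E=\tr|_B$ is a conditional expectation onto~$A$. The map $\tr$ is the average of the conjugations by $1$ and the three Pauli matrices. Hence $4E-\Id_B$ is completely positive. The inequality $b^*b\le4E(b^*b)$ shows that $A\subseteq B$ is nondegenerate. Each $b\in B$ is a weak normaliser, with $\Phi(a)=4E(b^*ab)$.

\emph{The pseudo-expectations.} Each state $\omega$ on $\Mat_2$ gives a pseudo-expectation $(\omega\otimes\Id)|_B$. Let $a\in A_1^+$ and $y=\operatorname{diag}(a,-a)$. Then $\norm{U^*yU-y}\le1/2$. So the two diagonal pure states give different values at $U^*yU$. By Proposition~\ref{known}, the inclusion is not aperiodic.

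Conversely, any pseudo-expectation extends to a completely positive contraction $\psi\colon\Mat_2(I(A))\to I(A)$. By rigidity, $\psi$ fixes $I(A)$, so it is an $I(A)$-bimodule map. It therefore maps $\Mat_2$ into the centre of $I(A)$. This centre is trivial because $A$ is prime \cite[Sections 6--7]{Ham}. So $\psi=\omega\otimes\Id$ for a state~$\omega$.

\emph{Faithfulness.} Let $y\in\Mat_2(A)$ satisfy $(\omega\otimes\Id)(U^*y^*yU)=0$. As $\omega$ dominates a positive multiple of a pure state, $yUp=0$ for a rank-one projection $p\in\Mat_2$. We show by induction that $y\in\Mat_2(I_n)$ for all~$n$. Assume that $y\in\Mat_2(I_{n-1})$. Then $y'=yU_{n-1}\in\Mat_2(I_{n-1})$, and $y'u_nr_np=0$ gives $y'u_np=y'u_n(1-r_n)p$. Multiply this on the left by $1-e$, take norms, and let $e$ run through an approximate unit of~$I_n$. With $q_n$ the quotient map modulo $\Mat_2(I_n)$, we obtain
\[
\gamma_n\norm{q_n(y')}\le\norm{q_n(y'u_np)}\le\tfrac12\gamma_n\norm{q_n(y')}.
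\]
So $y'\in\Mat_2(I_n)$, and then $y=y'U_{n-1}^*\in\Mat_2(I_n)$. Since $\bigcap I_n=0$, we conclude that $y=0$. Thus all pseudo-expectations are faithful, and $A\subseteq B$ is hereditarily essential by Proposition~\ref{known}.
\end{proof}

\end{document}
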